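\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\cD{{\mathcal D}}
\def\cP{{\mathcal P}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\ep{\varepsilon}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.\ }}
\newcommand{\head}[1]{\par\bigskip\noindent{\large\bf #1}\par\smallskip}

\begin{document}
\title{Sharp Prediction Errors for Anisotropic\\ Space-Time Gaussian Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xue and Xiao (2009) bounded the prediction error of an anisotropic Gaussian field with smoothness indices $H_1,\dots,H_N$ in terms of the nearest observation. Their two bounds have the same order only when every $H_j<1$. We determine the order of the error for all $H\in(0,\infty)^N$ and all finite designs in a bounded region, with constants independent of the number and positions of the sites. It is given by an explicit recursion over dyadic boxes, which also produces a predictor of optimal order. We then prove that the best $m$ of $n$ observations lose at most a factor $Cn/m$, once $m$ exceeds a constant, and that this loss occurs whenever $N\ge2$ and some $H_j\ge1$. For product designs we give a closed formula and find exactly the indices for which it holds.
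\end{abstract}

{\sc Running head}: Sharp Prediction Errors for Gaussian Models.

{\sc AMS Classification numbers}: 62M40, 62M30, 60G15, 60G25, 60G60, 46E35.

{\sc Key words}: Anisotropic Gaussian fields, kriging, strong local nondeterminism, screening effect, Whitney extension, finiteness principle.

\section{Introduction}

A basic use of a space-time model is to predict the field at an unobserved point, and many models in use are differentiable in some directions and rough in others. Xue and Xiao (2009) studied a class of Gaussian fields on $\R^N$ with one smoothness index $H_j>0$ for each coordinate. For points in a bounded set, and with $t^0=0$, their Theorem 3.1 gives
\begin{equation}\label{XX}
c\min_{0\le k\le n}\sum_{j=1}^N|u_j-t^k_j|^{2H_j}\le {\rm Var}\big(X(u)\,|\,X(t^1),\dots,X(t^n)\big)\le C\min_{0\le k\le n}\sum_{j=1}^N\sigma_j(|u_j-t^k_j|).
\end{equation}
For small $r$, $\sigma_j(r)$ equals $r^{2H_j}$, $r^2|\log r|$ or $r^2$ according as $H_j<1$, $H_j=1$ or $H_j>1$. Thus (\ref{XX}) leaves the order of the error undetermined as soon as some $H_j\ge1$.

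Later work does not close this gap. Luan and Xiao (2012) extended the lower bound, a form of strong local nondeterminism, to more general spectral measures. For isotropic Mat\'ern models there are upper bounds in terms of the fill distance [Wu and Schaback (1993)] and matching rates for quasi-uniform designs [see Karvonen (2023)]. Stein (2011) showed by examples how delicate the influence of distant observations is when smoothness depends on direction.

In this paper we obtain matching bounds for every $H$ and every design (Theorem \ref{main}). The answer is a finite recursion, and is not a minimum over sites as in (\ref{XX}). We show that this change of form is necessary, and measure what is lost without it. If $N\ge2$ and some $H_j\ge1$, then the worst-case ratio between the errors from the best $m$ sites and from all $n$ sites has exact order $n/m$, for all $m$ above a constant (Theorem \ref{subset}).

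The problem is equivalent to a Whitney extension problem for a Sobolev space of fractional, anisotropic order, and the closest earlier work is in that subject. Fefferman, Israel and Luli (2014a) estimated trace norms on arbitrary sets for isotropic $L^p$-Sobolev spaces of integer order with $p>N$; for $p=2$ this leaves only $N=1$. Yang, Yuan and Zhao (2026) treated order two in the plane for $1<p<2$. They use the refinement identity of B-splines to pass to a weighted tree, and the same device underlies Theorem \ref{main} and the tree in Section 6. Their choice of polynomials is specific to that order and dimension (see their Remark 1.7).

Our recursion is a version, for overlapping boxes, of the Kalman filter on trees of Chou, Willsky and Benveniste (1994). The proof of Theorem \ref{subset}(i) adapts the induction on sets of multi-indices in Fefferman's (2005) finiteness principle for $C^m$. Derivatives of critical order are handled by Lipschitz selection, an idea from Shvartsman's (1987) work on the Zygmund class, and there we quote a theorem of Fefferman and Shvartsman (2018). Examples related to Theorem \ref{subset}(ii), for second-order spaces in the plane, appear in Fefferman, Israel and Luli (2014b) and in Yang, Yuan and Zhao (2026, Theorem 1.5).

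Section 2 describes the model. Section 3 treats arbitrary designs, Section 4 prediction from part of the data, and Section 5 product designs. All proofs are in Section 6.

We use the following notation. Put $a_j=1/H_j$ and
\[
Q=\sum_{j}a_j,\quad s=1+\frac Q2,\quad \rho(t)=\sum_{j}|t_j|^{H_j},\quad r^at=(r^{a_1}t_1,\dots,r^{a_N}t_N).
\]
A multi-index $\al$ has weight $[\al]=\sum_j\al_ja_j$. We fix $T\ge1$ and write $\T=[-T,T]^N$. Positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on the model and $T$, as do the constants implied by $\asymp$.

\section{Anisotropic Gaussian models and their prediction error}

Let $H\in(0,\infty)^N$, and let $X=\{X(t),t\in\R^N\}$ be a centered real Gaussian field with
\[
\E\big[X(t)X(t')\big]=\int_{\R^N}\big(e^{i\langle t,\la\rangle}-1\big)\big(e^{-i\langle t',\la\rangle}-1\big)f(\la)\,d\la ,
\]
where $f\ge0$ is even and $\int(1\wedge|\la|^2)f(\la)\,d\la<\infty$. Our only assumption is Condition (C) of Xue and Xiao (2009), in the equivalent form given there: for some $c_0>0$,
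\begin{equation}\label{C}
f(\la)\asymp\rho(\la)^{-(Q+2)}\qquad\hbox{for }|\la|\ge c_0 .
\end{equation}
A stationary field $Y$ with such a spectral density, for instance a Mat\'ern field, is covered by taking $X=Y-Y(0)$.

A \emph{design} is a nonempty finite set $E\subset\T$, and its points are \emph{sites}. For $u\in\T$ let
\[
V(u|E)=\min\Big\{\E\Big(X(u)-\sum_{t\in E}c_tX(t)\Big)^2:\ \sum_{t\in E}c_t=1\Big\}.
\]
Since $X(0)=0$, the conditional variance in (\ref{XX}) is $V(u|\{0,t^1,\dots,t^n\})$. Restricting to a bounded region is necessary, because (\ref{C}) does not control low frequencies.

\section{Prediction error for arbitrary designs}

Let $M=\lfloor s\max_jH_j\rfloor+1$, and let $\varphi$ be the density of the sum of $M+1$ independent uniform variables on $[0,1]$. This B-spline has $M$ bounded weak derivatives. Put $r_{k,j}=2^{-\lfloor ka_j\rfloor}$. The family $\cD_k$ of \emph{boxes of level} $k\ge0$, and the associated splines, are
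\[
I=\prod_{j}\big[i_jr_{k,j},\,(i_j+M+1)r_{k,j}\big],\qquad \varphi_I(t)=\prod_j\varphi(t_j/r_{k,j}-i_j),\qquad i\in{\mathbb Z}^N .
\]
Boxes of different levels are regarded as distinct. For $I\in\cD_k$ and $J\in\cD_{k+1}$ with indices $i$ and $i'$, put
\[
\theta_{IJ}=\prod_jq_j\,{\mathbb P}\{\xi_j=i'_j-q_ji_j\},
\]
where $q_j=r_{k,j}/r_{k+1,j}$ and $\xi_j$ is a sum of $M+1$ independent uniform variables on $\{0,\dots,q_j-1\}$. Then
\begin{equation}\label{refine}
\sum_{I\in\cD_k}\varphi_I=1,\qquad \varphi_I=\sum_J\theta_{IJ}\varphi_J,\qquad \sum_I\theta_{IJ}=1,\qquad \theta_{IJ}>0\Rightarrow J\subset I .
\end{equation}
The second identity follows by splitting off the first digit, in base $q_j$, of each uniform variable. The third holds because $\xi_j$ is uniform modulo $q_j$.

Let $\cP={\rm span}\{t^\al:[\al]\le s\}$, and for $I\in\cD_k$ let $|P|_I^2=4^k|I|^{-1}\int_IP^2$. Given a design $E$, choose any $K\ge1$ such that no box of level $K$ contains two sites. For $z\in\R^E$ define functions $F_I$ on $\cP$ by
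\begin{equation}\label{rec}
\begin{aligned}
F_I(P)&=4^K\sum_{t\in E\cap I}(P(t)-z_t)^2, && I\in\cD_K,\\
F_I(P)&=\min_{R\in\cP}\Big\{|R-P|_I^2+\sum_{J\in\cD_{k+1}}\theta_{IJ}F_J(R)\Big\}, && I\in\cD_k,\ k<K,
\end{aligned}
\end{equation}
and set $\cE_E(z)=\sum_{I\in\cD_0}F_I(0)$.

\begin{theorem}\label{main}
Let $H\in(0,\infty)^N$ and assume (\ref{C}). For every design $E$ and every $u\in\T\setminus E$,
\[
\frac{c}{\cE_{E\cup\{u\}}({\bf 1}_u)}\le V(u|E)\le\frac{C}{\cE_{E\cup\{u\}}({\bf 1}_u)},
\]
where ${\bf 1}_u$ is the indicator of $\{u\}$. Moreover, if $0\in E$ and $\Sigma$ is the covariance matrix of $(X(t))_{t\in E\setminus\{0\}}$, then $z^T\Sigma^{-1}z\asymp\cE_E(z)$ for all $z\in\R^{E\setminus\{0\}}$, extended by $z_0=0$.
\end{theorem}

Each step of (\ref{rec}) is explicit. In a basis of $\cP$, write $F_I(p)=p^TA_Ip-2b_I^Tp+\gamma_I$. Let $\Omega$ be the matrix of $|\cdot|_I^2$ and let $(A,b,\gamma)=\sum_J\theta_{IJ}(A_J,b_J,\gamma_J)$. Then
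\[
A_I=\Omega(\Omega+A)^{-1}A,\qquad b_I=\Omega(\Omega+A)^{-1}b,\qquad \gamma_I=\gamma-b^T(\Omega+A)^{-1}b .
\]
The matrices have fixed size, and $F_I=0$ unless $I$ meets $E$. For $n$ sites the recursion therefore takes $O(nK)$ arithmetic operations, where $K$ can be taken logarithmic in the reciprocal of the least distance between sites.

A second pass yields a predictor. Start from $P_I=0$ at level $0$. At levels $k<K$, let $R_I$ be the minimizer defining $F_I(P_I)$, and put $P_J=\sum_I\theta_{IJ}R_I$. At level $K$, put $R_I=P_I+\sum_{t\in E\cap I}(z_t-P_I(t))$. Define
\[
\cI_Ez=\sum_{k=0}^K\sum_{I\in\cD_k}\varphi_I\,(R_I-P_I).
\]
Only boxes meeting $E$ contribute. The map $\cI_E$ is linear, and depends on $f$ only through $H$.

\begin{corollary}\label{pred}
Fix $t^0\in E$, and let $\widehat X=X(t^0)+\cI_Ez$ with $z_t=X(t)-X(t^0)$. Then $\E(X(u)-\widehat X(u))^2\le C\,V(u|E)$ for all $u\in\T$.
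\end{corollary}

\section{Prediction from a subset of the observations}

Let
\[
V_m(u|E)=\min\{V(u|S):\ \emptyset\ne S\subset E,\ |S|\le m\}.
\]
When all $H_j<1$, (\ref{XX}) amounts to $V\asymp V_1$. One might hope that $V\asymp V_m$ for smoother fields, with $m$ depending on $H$. The next theorem disproves this and gives the correct comparison.

\begin{theorem}\label{subset}
Let $H\in(0,\infty)^N$ and assume (\ref{C}).

{\rm (i)} There is $m_0$, depending only on $H$, such that for every design $E$ with $n$ sites, every $u\in\T$ and $m_0\le m\le n$,
\[
c\,\frac mn\,V_m(u|E)\le V(u|E)\le V_m(u|E).
\]

{\rm (ii)} Suppose $N\ge2$ and $\max_jH_j\ge1$. For every $n$ there are a design $E\ni0$ with $n$ sites and a point $u\in\T\setminus E$ such that
\[
V(u|E)\le C\,\frac mn\,V_m(u|E)\qquad\hbox{for all }1\le m\le n .
\]
\end{theorem}

So for $N\ge2$, a bounded number of observations always achieves the optimal order if and only if every $H_j<1$. Otherwise no nearest-neighbor rule of fixed size has the property in Corollary \ref{pred}. The value of $m_0$ given by the proof is very large, and we have not determined the least one.

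\section{Application to product designs}

Let $E=E_1\times\dots\times E_N$, with arbitrary spacings. List the numbers $1\wedge|u_j-x|$, $x\in E_j$, as $d_{j,1}\le d_{j,2}\le\cdots$, and continue the list with $1$'s. With $m_j=\lfloor H_j\rfloor$, put
\[
\Psi_j=(d_{j,1}\cdots d_{j,m_j})^2\,d_{j,m_j+1}^{\,2(H_j-m_j)} .
\]

\begin{theorem}\label{product}
Assume (\ref{C}). Then $V(u|E)\ge c\sum_j\Psi_j$ for all product designs $E$ and all $u\in\T$. The reverse bound $V(u|E)\le C\sum_j\Psi_j$ holds for all such $E$ and $u$ if and only if no multi-index satisfies $[\al]=1$.
\end{theorem}

The condition holds for almost every $H$, and for all Mat\'ern models of non-integer smoothness. The formula reduces to the upper bound in (\ref{XX}) for a single site, and to the lower bound at the center of an interior cell of a regular grid.

\section{Proofs}

Let $W$ be the Hilbert space of real functions with
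\[
\|g\|^2=(2\pi)^{-N}\int|\hat g|^2(1+\rho)^{2s}d\la<\infty .
\]
The set $\{\rho\le x\}$ has volume $cx^Q$, so $(1+\rho)^{-2s}$ is integrable and the elements of $W$ are bounded and continuous. A finitely supported signed measure $\mu$ has dual norm $\|\mu\|_*^2=(2\pi)^{-N}\int|\hat\mu|^2(1+\rho)^{-2s}d\la$. Write $\|z\|_E=\min\{\|g\|:g=z\hbox{ on }E\}$, and fix $\chi_0\in C_c^\infty$ equal to $1$ on $\T$. The first three lemmas are of a standard kind.

\begin{lemma}\label{dual}
If $\mu$ is finitely supported in $\T$ and has total mass zero, then $\E\mu(X)^2\asymp\|\mu\|_*^2$. Consequently, in the setting of Theorem \ref{main}, $z^T\Sigma^{-1}z\asymp\|z\|_E^2$ and
\begin{equation}\label{var}
V(u|E)\asymp\sup\{g(u)^2:\|g\|\le1,\ g|_E=0\}=\|{\bf 1}_u\|_{E\cup\{u\}}^{-2}.
\end{equation}
\end{lemma}

\pf We have $\E\mu(X)^2=\int|\hat\mu|^2f$. The entire function $\hat\mu(\zeta)=\mu(\chi_0e^{-i\langle\zeta,\cdot\rangle})$ is $O(\|\mu\|_*)$ on each compact subset of ${\mathbb C}^N$, and vanishes at $0$. Hence $|\hat\mu(\la)|\le C|\la|\,\|\mu\|_*$ for $|\la|\le c_0$, and (\ref{C}) gives the upper bound.

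If the lower bound failed, there would be $\mu_n$ with $\|\mu_n\|_*=1$ for which the part of the defining integral over $|\la|\ge c_0$ tends to $0$. A subsequence of $\hat\mu_n$ converges locally uniformly to an entire function. This function vanishes for real $|\la|>c_0$, hence everywhere. So the remaining part of the integral also tends to $0$, a contradiction.

For $\mu$ of arbitrary mass and $t\in\T$, the measure $\mu-\mu(\chi_0)\delta_t$ has mass zero and norm at most $C\|\mu\|_*$. The mass constraint can therefore be dropped, up to constants, both in the definition of $V$ and in $z^T\Sigma^{-1}z=\sup_\mu\mu(z)^2/\E\mu(X)^2$ (take $t=0$ there). Hilbert space duality finishes the proof. \qed

\begin{lemma}\label{synth}
If $\|g_k\|_2+\sum_j2^{-kMa_j}\|\partial_j^Mg_k\|_2\le2^{-ks}\gamma_k$ for $k\ge0$, then $\|\sum_kg_k\|^2\le C\sum_k\gamma_k^2$. In particular, for finitely many boxes and any $P_I\in\cP$,
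\[
\Big\|\sum_I\varphi_IP_I\Big\|^2\le C\sum_I|P_I|_I^2 .
\]
\end{lemma}

\pf Let $s'=M\min_ja_j>s$ and $\omega_k=2^{-2ks}(1+2^{-k}\rho)^{-2s'}$. Then $\int|\hat g_k|^2/\omega_k\le C\gamma_k^2$ and $\sum_k\omega_k\le C(1+\rho)^{-2s}$, so the Cauchy--Schwarz inequality gives the first assertion. For the second, take $g_k=\sum_{I\in\cD_k}\varphi_IP_I$, and use bounded overlap and the equivalence of norms on $\cP$ after rescaling $I$. \qed

For $g\in W$ and $I\in\cD_k$, let $\Pi_I$ be a best uniform approximation to $g$ on $I$ from $\cP$ if $k\ge1$, and let $\Pi_I=0$ if $k=0$. Then $e_I(g)=2^k\sup_I|g-\Pi_I|$ is a seminorm in $g$.

\begin{lemma}\label{anal}
$\sum_{k\ge0}\sum_{I\in\cD_k}e_I(g)^2\le C\|g\|^2$.
\end{lemma}

\pf Write $g=\sum_{l\ge0}g_l$, where $\hat g_l$ is the restriction of $\hat g$ to $\{2^l\le1+\rho<2^{l+1}\}$. Put $\gamma_l=2^{ls}\|g_l\|_2$, so that $\sum\gamma_l^2\le\|g\|^2$. The rescaled Sobolev inequality on boxes of level $k\vee l$ gives
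\[
\Big(\sum_{I\in\cD_k}\sup_I|\partial^\al g_l|^2\Big)^{1/2}\le C\,2^{(k\vee l)Q/2}\,2^{l([\al]-s)}\gamma_l,\qquad|\al|\le M .
\]
For $l\ge k$, approximate $g_l$ by $0$. For $l<k$, approximate it on $I$ by the terms of weight at most $s$ of its Taylor series at the center. The error is at most $C\sum2^{-k[\al]}\sup_I|\partial^\al g_l|$, summed over $|\al|\le M$ with $[\al]>s$. Hence $(\sum_{I\in\cD_k}e_I(g)^2)^{1/2}\le C\sum_l2^{-c|k-l|}\gamma_l$, and Young's inequality applies. \qed

\head{Proof of Theorem \ref{main}}

By Lemma \ref{dual} it suffices to show that $\cI_Ez=z$ on $E$ and
\begin{equation}\label{two}
c\,\|\cI_Ez\|^2\le\cE_E(z)\le C\,\|z\|_E^2 .
\end{equation}
By (\ref{refine}), $\sum_{I\in\cD_k}\varphi_IR_I=\sum_{J\in\cD_{k+1}}\varphi_JP_J$. The sum defining $\cI_Ez$ thus telescopes to $\sum_{I\in\cD_K}\varphi_IR_I$, which equals $z$ on $E$. Each $F_J$ is convex and $\sum_I\theta_{IJ}=1$, so for $k<K$
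\[
\sum_{J\in\cD_{k+1}}F_J(P_J)\le\sum_{I,J}\theta_{IJ}F_J(R_I)=\sum_{I\in\cD_k}\big(F_I(P_I)-|R_I-P_I|_I^2\big).
\]
At level $K$ we have $F_I(P_I)=|R_I-P_I|_I^2$. Summing over the levels gives $\sum_I|R_I-P_I|_I^2\le\cE_E(z)$, and Lemma \ref{synth} gives the left inequality in (\ref{two}).

Now let $g\in W$ equal $z$ on $E$. At every level $k\le K$,
\[
F_I(P)\le C|\Pi_I-P|_I^2+U_I,
\]
where $U_I=\sum_J\theta_{IJ}F_J(\Pi_I)$ for $k<K$, and $U_I=Ce_I(g)^2$ for $k=K$. If $\theta_{IJ}>0$, then $|\Pi_J-\Pi_I|_J\le e_J(g)+2e_I(g)$. Using $\sum_I\theta_{IJ}=1$ again, we obtain
\[
\sum_{I\in\cD_k}U_I\le C\sum_{I\in\cD_k\cup\cD_{k+1}}e_I(g)^2+\sum_{J\in\cD_{k+1}}U_J .
\]
The last sum has coefficient one, so constants do not accumulate. Since $\cE_E(z)\le\sum_{I\in\cD_0}U_I$, Lemma \ref{anal} gives $\cE_E(z)\le C\|g\|^2$. \qed

\head{Proof of Corollary \ref{pred}}

The error is $\mu(X)$ for a measure $\mu$ of mass zero. Given $g\in W$, put $g_1=g-g(t^0)\chi_0$ and $g_2=g_1-\cI_E(g_1|_E)$. Then $\mu(g)=g_2(u)$, $g_2|_E=0$, and $\|g_2\|\le C\|g\|$ by (\ref{two}). So (\ref{var}) gives $\|\mu\|_*^2\le CV(u|E)$, and Lemma \ref{dual} applies. \qed

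\head{A finiteness principle on a tree}

Fix $E$ and $K$ as in Section 3. A \emph{vertex of level} $k\le K$ is a chain $v=(I_0,\dots,I_k)$ of boxes $I_i\in\cD_i$ meeting $E$, with $\theta_v:=\prod_{i<k}\theta_{I_iI_{i+1}}>0$. Its parent $v^-$ is obtained by deleting the last box. Write $I_v=I_k$, and let $x_v$ be its center. By (\ref{refine}),
\begin{equation}\label{mass}
\sum_{v:\,I_v=I}\theta_v=1\qquad\hbox{for each box $I$ of level at most $K$ meeting $E$.}
\end{equation}
Fix $\eta>0$ such that $4\eta\le\min_ja_j$, and $4\eta\le|1-[\al]|$ whenever $[\al]\ne1$. Suppose we are given positive numbers $\ep_v$ with
\begin{equation}\label{slow}
2^{-\eta}\le\ep_v/\ep_{v^-}\le2^{\eta}.
\end{equation}
Let $\cP_1={\rm span}\{t^\al:[\al]\le1\}$ and $D=\dim\cP_1$. For $P\in\cP_1$, $v$ of level $k$ and an integer $h\ge0$, define the coordinates and the norm
\[
P^\al_{v,h}=\ep_v^{-1}2^{(k-h)(1-[\al])}\partial^\al P(x_v),\qquad \|P\|_v=\max_{[\al]\le1}|P^\al_{v,0}|\asymp\ep_v^{-1}2^k\sup_{I_v}|P| .
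\]
An \emph{$L$-family} is a collection $(P_v)$ in $\cP_1$ with $\|P_v-P_{v^-}\|_v\le L$ for all $v$, where $P_{v^-}=0$ at level $0$. It \emph{fits $z$ on $S$} if $P_v(t)=z_t$ whenever $v$ has level $K$ and $t\in S\cap I_v$.

\begin{proposition}\label{tree}
There are $m_*$ and $C$, depending only on $H$, with the following property. If for each $S\subset E$ with $|S|\le m_*$ some $1$-family fits $z$ on $S$, then some $C$-family fits $z$ on $E$.
\end{proposition}

We use the following theorem of Fefferman and Shvartsman (2018). \emph{Let a nonempty compact convex subset of a $d$-dimensional normed space be assigned to each point of a metric space. If on every set of at most $2^d$ points there is a selection with Lipschitz constant at most $L$, then on the whole space there is a selection with Lipschitz constant at most $\gamma(d)L$.}

\medskip
\pf Put $q=2^{D(D+1)}$ and $n_\ell=(qD+1)^\ell$. Let $\Gamma_v^\ell(L)$ consist of those $P$ such that, for each $S\subset E$ with $|S|\le n_\ell$, some $L$-family with $P_v=P$ fits $z$ on $S$. Define $Z_v^\ell(L)$ in the same way for zero data. These sets are compact and convex, and decrease with $\ell$. Also $Z_v^\ell(L)=LZ_v^\ell(1)$ is symmetric, and
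\[
\Gamma_v^\ell(L)+Z_v^\ell(L')\subset\Gamma_v^\ell(L+L'),\qquad\Gamma_v^\ell(L)-\Gamma_v^\ell(L')\subset Z_v^\ell(L+L').
\]
The following holds for $\Gamma$, and hence also for $Z$.

\begin{itemize}
\item[(H)] Given $P\in\Gamma_v^{\ell+1}(L)$ and vertices $w_1,\dots,w_q$, there is an $L$-family with $P_v=P$ and $P_{w_i}\in\Gamma_{w_i}^\ell(L)$ for all $i$.
\end{itemize}
Indeed, for each $S$ with $|S|\le n_\ell$, consider the tuples $(P_{w_i})_i\in\R^{qD}$ that come from $L$-families with $P_v=P$ fitting $z$ on $S$. Any $qD+1$ of these convex sets intersect, so all of them do by Helly's theorem.

A \emph{label} is a subset $B$ of $\{\al:[\al]<1\}$. Call $B'$ \emph{better} than $B$ if $|B'|>|B|$, or if $|B'|=|B|$ and $\sum_{\be\in B'}[\be]<\sum_{\be\in B}[\be]$. Let $\ell(B)=2+2\#\{B'\hbox{ better than }B\}$, so that $\ell(B')\le\ell(B)-2$ for better $B'$. A \emph{$(B,L,h)$-basis at $v$} is a row $G=(G_\be)_{\be\in B}$ of elements of $Z_v^{\ell(B)}(L)$ with
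\[
(G_\be)^\al_{v,h}=\delta_{\al\be}\quad(\al\in B),\qquad|(G_\be)^\al_{v,h}|\le L\quad([\al]\le1).
\]

\noindent{\bf Claim.} \emph{For each $B$ and $L\ge1$ there are $h(B,L)$ and $C(B,L)$ as follows. Suppose $v$ has a $(B,L,h)$-basis with $h\ge h(B,L)$, and let $P\in\Gamma_v^{\ell(B)}(L)$. Then $P_v=P$ extends to the descendants $w$ of $v$ so that $\|P_w-P_{w^-}\|_w\le C(B,L)$, and $P_w=z$ on $E\cap I_w$ at level $K$.}

\medskip
The claim implies the proposition with $m_*=(D+1)n_{\ell(\emptyset)}$. For $v$ of level $0$, Helly's theorem provides $P\in\Gamma_v^{\ell(\emptyset)}(1)$. It satisfies $\|P\|_v\le1$, and the empty label needs no basis.

We prove the claim for $B$, assuming it for all better labels. Write $\ell=\ell(B)$. Until the end of this proof, $C$ depends only on $H$ and $L$. Dilating space, shifting the levels, and multiplying the polynomials and the weights by constants, we may assume that $v$ has level $h$ and $\ep_v=1$, with all coordinates unchanged. Below, $w$ is a descendant of $v$ of level $k$, so that
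\[
2^{-\eta k}\le\ep_w\le2^{\eta k},\qquad|x_w-x_{w^-}|\le C2^{-4\eta k}.
\]
For $Y\in\cP_1$ put
\[
\kappa_wY=(\partial^\al Y(x_w))_{[\al]<1},\qquad\pi_wY=(\partial^\al Y(x_w))_{\al\in B},\qquad\tau Y=(\partial^\al Y)_{[\al]=1},
\]
and measure these vectors in the maximum norm. Taylor's formula and the definition of $\|\cdot\|_w$ give
\begin{gather}
|\kappa_wY-\kappa_{w^-}Y|\le C2^{-4\eta k}\big(|\kappa_{w^-}Y|+|\tau Y|\big),\label{move}\\
|\kappa_wY|\le2^{-3\eta k}\|Y\|_w,\qquad|\tau Y|\le\ep_w\|Y\|_w .\notag
\end{gather}
Suppose $\|Y_w-Y_{w^-}\|_w\le L$ for all $w$, and $|\kappa_vY_v|,|\tau Y_v|\le L$. These inequalities and the discrete Gronwall lemma then give
\begin{equation}\label{tame}
|\tau Y_w|\le C2^{\eta k},\qquad|\kappa_wY_w|\le C,\qquad|\kappa_wY_w-\kappa_{w^-}Y_{w^-}|\le C2^{-3\eta k}.
\end{equation}

\emph{Step 1: transporting $P$ and the basis.} We find polynomials $R_w$ and rows $G_w$, equal to $P$ and $G$ at $v$, such that
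\begin{equation}\label{static}
\begin{gathered}
R_w\in\Gamma_w^{\ell-1}(C),\qquad G_{w,\be}\in Z_w^{\ell-1}(C),\\
\pi_w(R_w-P)=0,\qquad\pi_wG_w={\rm Id},\qquad|\kappa_w(R_w-P)|+|\kappa_wG_w|\le C,
\end{gathered}
\end{equation}
and
\begin{equation}\label{lip}
|\tau(R_w-R_{w^-})|+|\tau(G_w-G_{w^-})|\le C\ep_w .
\end{equation}
First fix $q$ vertices. By (H) there are $L$-families $\tilde R$ and $\tilde G_\be$, equal to $P$ and $G_\be$ at $v$, which lie in $\Gamma^{\ell-1}(L)$ and $Z^{\ell-1}(L)$ at those vertices. The bounds (\ref{tame}) apply to $\tilde R-P$ and $\tilde G_\be$. In particular $|\pi_w\tilde G_w-{\rm Id}|\le C2^{-3\eta h}$. For large $h$ we may therefore put
\[
G_w=\tilde G_w(\pi_w\tilde G_w)^{-1},\qquad R_w=\tilde R_w-G_w\,\pi_w(\tilde R_w-P).
\]
The coefficients $(\pi_w\tilde G_w)^{-1}$ and $\pi_w(\tilde R_w-P)$ are bounded, and change by $O(2^{-3\eta k})$ from $w^-$ to $w$. Since $2^{\eta k}2^{-3\eta k}\le\ep_w$, (\ref{lip}) holds everywhere, while (\ref{static}) holds at the chosen vertices.

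Fix the constant in (\ref{static}) so obtained. Assign to $w$ the image under $\tau$ of the set of all pairs $(R_w,G_w)$ satisfying (\ref{static}), and assign to $v$ the point $(\tau P,\tau G)$. These are nonempty compact convex sets in a space of dimension at most $D(D+1)$. We have just verified the hypothesis of the Fefferman--Shvartsman theorem for the path metric with edge lengths $\ep_w$. Choosing preimages of the resulting selection gives (\ref{static}) and (\ref{lip}) at all vertices. If no $\al$ has $[\al]=1$, then (\ref{lip}) is void and that theorem is not needed.

\emph{Step 2: a candidate extension.} Put $P_v=P$, $b_v=0$, and recursively
\[
b_w=\pi_w(P_{w^-}-P),\qquad P_w=R_w+G_wb_w .
\]
Then $\pi_w(P_w-P)=b_w$, and hence $b_w-b_{w^-}=(\pi_w-\pi_{w^-})(P_{w^-}-P)$. By (\ref{lip}), $|\tau(R_w-P)|+|\tau G_w|\le C2^{\eta k}$. Thus (\ref{move}) and (\ref{static}) give $|b_w-b_{w^-}|\le C2^{-3\eta k}(1+|b_{w^-}|)$. It follows that $|b_w|\le C$, and
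\begin{equation}\label{cand}
P_w\in\Gamma_w^{\ell-1}(C),\qquad\pi_w(P_w-P_{w^-})=0,\qquad|\tau(P_w-P_{w^-})|\le C\ep_w .
\end{equation}

\emph{Step 3: a large increment produces a better label.} Let $0\le h'\le h/2$ be an integer. Suppose $\|P_w-P_{w^-}\|_w>\Lambda$, where $\Lambda$ is large in terms of $L$ and $h'$. By (H) there is
\begin{equation}\label{restart}
P'\in\Gamma_w^{\ell-2}(C)\quad\hbox{with}\quad\|P'-P_{w^-}\|_w\le C .
\end{equation}
For $Y\in\cP_1$ write
\[
|Y|'=\max_{[\al]<1}|Y^\al_{w,h'}|,\quad|Y|_B=\max_{\al\in B}|Y^\al_{w,h'}|,\quad\nu(Y)=\inf\{y>0:Y\in Z_w^{\ell-2}(y)\}+\frac{|\tau Y|}{\ep_w}.
\]
By (\ref{cand}) and (\ref{restart}), $Y_0=P_w-P'$ satisfies
\[
\nu(Y_0)\le C,\qquad|Y_0|_B\le C,\qquad|Y_0|'\ge2^{-h'}(\Lambda-C).
\]

Suppose $\nu\le C|\cdot|'$ on a subspace $U$ of $\cP_1$. The coordinates $(Y^\al_{w,h'})_{[\al]<1}$ of a basis of $U$ then form the columns of a matrix of rank $\dim U$. Let $B'$ index the rows of a minor of order $\dim U$ with largest absolute value. By Cramer's rule, the basis of $U$ dual to these rows has $|Y|'=1$, and so $\nu(Y)\le C$. If $B'$ is better than $B$, this is a $(B',C,h')$-basis at $w$. It remains to find such a $U$.

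Let $U_0$ be spanned by the entries of $G_w$. For $Y=G_wb$, since $k\ge2h'$,
\[
|Y|_B\ge\ep_w^{-1}2^{4\eta(k-h')}|b|\ge\ep_w^{-1}2^{\eta k}|b|\ge C^{-1}\nu(Y).
\]
If the largest minor for $U_0$ has a better label, take $U=U_0$. Suppose it does not. By (\ref{static}), the ratio of the minor with rows $B'$ to the minor with rows $B$ has absolute value at most
\[
C\,2^{(k-h')(\sum_B[\be]-\sum_{B'}[\be])},
\]
and for the largest minor this is at most $C$. Cramer's rule then gives $|Y|'\le C|Y|_B$ on $U_0$. (This is trivial if $B=\emptyset$.)

Subtract from $Y_0$ the element of $U_0$ with the same coordinates in $B$. The result $Y_1$ satisfies $|Y_1|_B=0$, $\nu(Y_1)\le C$ and, for large $\Lambda$, $|Y_1|'\ge1$. If $Y=Y_2+yY_1$ with $Y_2\in U_0$, then
\[
\nu(Y_2)+|Y_2|'\le C|Y|_B\le C|Y|',\qquad|y|\le|Y-Y_2|'\le C|Y|' .
\]
Thus $\nu\le C|\cdot|'$ on $U=U_0+\R Y_1$. This space has dimension $|B|+1$, so its label is better than $B$.

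\emph{Step 4: conclusion.} In both cases $w$ has a $(B',L',h')$-basis with $B'$ better than $B$, and $P'\in\Gamma_w^{\ell(B')}(L')$. Here $L'\ge1$ depends only on $H$ and $L$, and not on $h$, $h'$ or $\Lambda$. Choose $h'$ at least $h(B',L')$ for all better $B'$. Then choose $\Lambda$ as Step 3 requires, and $h(B,L)\ge2h'$ large enough for Step 1.

Along each branch, keep the polynomials of Step 2 until the first $w$ with $\|P_w-P_{w^-}\|_w>\Lambda$. There replace $P_w$ by $P'$, and extend below $w$ by the claim for $B'$. If no better label exists, Step 3 shows that no such $w$ occurs; this starts the induction. A polynomial kept at level $K$ lies in $\Gamma_w^0(C)$, so it equals $z$ on $E\cap I_w$. This proves the claim. \qed

\begin{proposition}\label{finite}
For every design $E$ with $n$ sites and every $z\in\R^E$,
\[
\|z\|_E^2\le Cn\max\{\|z\|_S^2:S\subset E,\ |S|\le m_*\}.
\]
\end{proposition}

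\pf We may assume that the maximum is $1$. Let $W_E$ be the orthogonal complement in $W$ of the functions vanishing on $E$. It has dimension $n$, and for each $S\subset E$ it contains the least-norm interpolant $g_S$ of $z$ on $S$.

We first choose the weights. Let $e_I=\sup\{e_I(g):g\in W_E,\ \|g\|\le1\}$. For an orthonormal basis $(g_i)$ of $W_E$ we have $e_I^2\le\sum_ie_I(g_i)^2$. So Lemma \ref{anal} gives both $e_I\le C$ and $\sum_Ie_I^2\le Cn$. For $I\in\cD_k$ put
\[
\bar e_I=\sup\{2^{-\eta r}e_J:\ r\ge0,\ J\in\cD_{k+r},\ J\subset I\}.
\]
A box lies in boundedly many boxes of each earlier level, so $\bar e_I$ obeys the same two bounds. For $v=(I_0,\dots,I_k)$ set $\ep_v=\max_{i\le k}2^{-\eta(k-i)}\bar e_{I_i}$. These numbers are positive. They satisfy (\ref{slow}), because $\bar e_{I_{i+1}}\le2^\eta\bar e_{I_i}$.

For $I\in\cD_k$, let $n_r(I)$ count the boxes of level $k+r$ that lie in $I$ and meet $E$. Consider the nested partitions of $\R^N$ into half-open grid cells with sides $r_{k,j}$. Let $o_k\le n$ be the number of cells of level $k$ that meet $E$. For such a cell $\Delta$, let $o_r(\Delta)\ge1$ count its subcells of level $k+r$ that meet $E$. Then
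\[
n_r(I)\le C+C\sum_{\Delta\cap I\ne\emptyset}(o_r(\Delta)-1),\qquad\sum_k\sum_\Delta(o_r(\Delta)-1)=\sum_k(o_{k+r}-o_k)\le rn .
\]
With (\ref{mass}) and the two bounds on $\bar e_I$, this yields
\begin{equation}\label{budget}
\sum_v\theta_v\ep_v^2\le\sum_{r\ge0}2^{-2\eta r}\sum_I\bar e_I^{\,2}\,n_r(I)\le C\sum_{r\ge0}2^{-2\eta r}(1+r)n\le Cn .
\end{equation}

Let $|S|\le m_*$ and $g=g_S$, so that $e_{I_v}(g)\le\ep_v$ for all $v$. Telescoping $\Pi_{I_v}$ along the chain $v$ of level $k$ gives, for $[\al]>1$,
\[
|\partial^\al\Pi_{I_v}(x_v)|\le C\sum_{i\le k}2^{i([\al]-1)}2^{\eta(k-i)}\ep_v\le C2^{k([\al]-1)}\ep_v .
\]
Let $P_v$ consist of the terms of weight at most $1$ in the expansion of $\Pi_{I_v}$ at $x_v$. Then $\sup_{I_v}|g-P_v|\le C2^{-k}\ep_v$. After adjusting the constant terms at level $K$, we have a $C$-family fitting $z$ on $S$.

Proposition \ref{tree}, applied to $z/C$, now gives a $C$-family $(P_v)$ fitting $z$ on $E$. Put $g=\sum_v\theta_v\varphi_{I_v}(P_v-P_{v^-})$. At a site $t$, (\ref{refine}) makes this sum telescope to the sum of $\theta_v\varphi_{I_v}(t)P_v(t)$ over level $K$, which equals $z_t$. By Lemma \ref{synth}, Jensen's inequality with (\ref{mass}), and (\ref{budget}), we have $\|g\|^2\le C\sum_v\theta_v\ep_v^2\le Cn$. \qed

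\head{Proof of Theorem \ref{subset}}

(i) Only the left inequality needs proof, and we may assume $u\notin E$. Put $E'=E\cup\{u\}$ and $z={\bf 1}_u$. Least-norm interpolation is an orthogonal projection, so
\[
\|z-g_S\|_{S'}^2=\|z\|_{S'}^2-\|z\|_S^2\qquad(S\subset S'\subset E').
\]
Apply Proposition \ref{finite} to $z-g_S$ on $E'$. It shows that by adding at most $m_*$ points to $S$ we can multiply $\|z\|_{E'}^2-\|z\|_S^2$ by a factor at most $1-c/n$.

Start with $u$ and one site, and do this $i=\lfloor(m-1)/m_*\rfloor$ times. If $m\ge m_0:=m_*+1$, then $i\ge m/(2m_*)$. The resulting $S$ contains at most $m$ sites of $E$, and
\[
\|z\|_S^2\ge\big(1-(1-c/n)^i\big)\|z\|_{E'}^2\ge c\,\frac mn\,\|z\|_{E'}^2 .
\]
Now use (\ref{var}).

(ii) Assume $H_1\ge1$, and write $(x,y)$ for $(x,y,0,\dots,0)$. Fix $n$, let $\xi>0$ be small, and put $u=(\xi,0)$ and $\sigma=\|\delta_u-\delta_0\|_*$. Integrating out $\la_2,\dots,\la_N$ gives
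\[
\sigma^2\asymp\int_\R(1-\cos\xi\la_1)(1+|\la_1|)^{-2H_1-1}d\la_1\asymp\sigma_1(\xi).
\]
Choose $k$ with $2^{-k}\le\sigma<2^{1-k}$, and let $d=r_{k,2}\asymp\sigma^{a_2}$. The sites are $t^i=(0,id)$ for even $i$ and $t^i=(\xi,id)$ for odd $i$, where $0\le i<n$.

Let $\omega$ be the largest dual norm of $\delta_{(\xi,id)}-\delta_{(0,id)}-\delta_u+\delta_0$ over $0\le i<n$. Then
\[
\omega^2\le C\int_0^\infty(1\wedge\xi x^{a_1})^2(1\wedge nd\,x^{a_2})^2\frac{x^{Q-1}dx}{(1+x)^{Q+2}} .
\]
If $H_1>1$, this is $o(\xi^2)$ as $\xi\to0$, by dominated convergence. If $H_1=1$, splitting the integral at $1/\sigma$ and $1/\xi$ gives $O(\xi^2\log\log(1/\xi))$. In both cases we can choose $\xi$ so small that the sites lie in $\T$ and $\omega\le\sigma/\sqrt n$.

Let $\|g\|\le1$ and $g|_E=0$, and put $y_i=g(0,id)$. Then $y_i=0$ for even $i$, and $|y_i+g(u)|\le\omega$ for odd $i$. So each $M$th difference of $(y_i)$ has modulus at least $|g(u)|-\omega$. On the other hand, $M$th differences annihilate $\cP$, and the points $(0,id),\dots,(0,(i+M)d)$ lie in the box of level $k$ with index $(0,i,0,\dots,0)$. By Lemma \ref{anal}, the squares of these differences sum to at most $C4^{-k}\le C\sigma^2$. Hence $g(u)^2\le C\sigma^2/n$ if $n\ge2M$. For smaller $n$ this follows from $|g(u)|\le\sigma$. Therefore $V(u|E)\le C\sigma^2/n$.

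Let $g_0$ be the unit vector of $W$ at which $\delta_u-\delta_{-u}$ attains its norm. It is odd in $t_1$. So $g_0(u)\asymp\sigma$, $g_0(t^i)=0$ for even $i$, and $|g_0(t^i)|\le\sigma$ for odd $i$. Take $\chi\in C_c^\infty((-1,1)^N)$ with $\chi(0)=1$. For nonempty $S\subset E$, the function
\[
g_0(t)-\sum_{t^i\in S}g_0(t^i)\,\chi\big(((t_j-t^i_j)/r_{k,j})_j\big)
\]
vanishes on $S$ and equals $g_0(u)$ at $u$. By Lemma \ref{synth}, its squared norm is at most $C(1+4^k\sigma^2|S|)\le C|S|$. Thus $V_m(u|E)\ge c\sigma^2/m$. \qed

\head{Proof of Theorem \ref{product}}

We may assume $u\notin E$. Let $x_{j,1},x_{j,2},\dots$ be the points of $E_j$ in order of distance from $u_j$. Take $\chi\in C_c^\infty((-1,1)^N)$ equal to $1$ on $\prod_j[-2^{-a_j},2^{-a_j}]$.

For the lower bound, fix $j$ with $\Psi_j>0$, and put $d=d_{j,m_j+1}$ and $r=d^{H_j}$. The function
\[
g(t)=\chi(r^{-a}(t-u))\prod_{i\le m_j,\ d_{j,i}<1}\frac{t_j-x_{j,i}}d
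\]
vanishes on $E$. Also $|g(u)|=\Psi_j^{1/2}/r$, and $\|g\|\le C/r$ by scaling. So (\ref{var}) gives $V(u|E)\ge c\Psi_j$.

Suppose next that no $\al$ has $[\al]=1$, and let $g\in W$ vanish on $E$. Multiplication by $\chi(\cdot-u)$ is bounded on $W$, since $1+\rho(\la+\la')\le C(1+\rho(\la))(1+\rho(\la'))$. After this multiplication we may replace the points of $E_j$ at distance at least $1$ from $u_j$, if any, by $m_j+1$ points at distances in $[1,2]$. Up to constants we may therefore assume $d_{j,i}=|u_j-x_{j,i}|$ for $i\le m_j+1$.

Let $\mu_{j,p}$ be the error functional at $u_j$ of Lagrange interpolation at $x_{j,1},\dots,x_{j,p}$, with $\mu_{j,0}=\delta_{u_j}$. Put $\mu_\al=\bigotimes_j\mu_{j,\al_j}$ and $\omega_\al=\prod_j\prod_{i\le\al_j}d_{j,i}$. If $[\al]<1$, the measure $\bigotimes_j(\mu_{j,\al_j}-\mu_{j,\al_j+1})$ is supported on $E$. Hence $\mu_\al(g)$ is a signed sum of the $\mu_{\al+\iota}(g)$ with $0\ne\iota\in\{0,1\}^N$. Iterating from $\al=0$ expresses $g(u)$ as a signed sum of boundedly many $\mu_\be(g)$, each with $\be=\al+\iota$ and $[\al]<1<[\be]$.

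By Newton's formula, both $|\hat\mu_{j,p}|$ and $|\hat\mu_{j,p}-\hat\mu_{j,p+1}|$ are at most $d_{j,1}\cdots d_{j,p}|\la_j|^p$. Therefore
\[
|\hat\mu_\be|\le C\min\big(\omega_\al\rho^{[\al]},\ \omega_\be\rho^{[\be]}\big).
\]
Let $r=\max_jd_{j,\al_j+1}^{H_j}>0$, so that $\omega_\be\le\omega_\al r^{[\be]-[\al]}$. Let $j$ attain this maximum, and put $p=\al_j\le m_j$. Splitting the integral for $\|\mu_\be\|_*^2$ at $\rho=1/r$ gives
\[
\|\mu_\be\|_*\le C\omega_\al r^{1-[\al]}\le C\,d_{j,1}\cdots d_{j,p}\,d_{j,p+1}^{H_j-p}\le C\Psi_j^{1/2},
\]
where the last step uses that $d_{j,i}$ increases with $i$. Now (\ref{var}) gives the upper bound.

Finally, suppose $[\al]=1$. For $p\ge1$ put $u=(2^{-pa_j})_j$ and
\[
g(t)=t^\al\Big(\sum_{k=0}^{p-1}\chi(2^{ka}t)-\sum_{k=p}^{2p-1}\chi(2^{ka}t)\Big).
\]
Then $g$ vanishes near $0$, $g(u)=p2^{-p}$, and $\|g\|^2\le Cp$ by Lemma \ref{synth}. Let each $E_j$ consist of $m_j+1$ sufficiently small nonnegative numbers. Then $\Psi_j\le4^{-p}$ for all $j$, whereas $V(u|E)\ge cp4^{-p}$. Letting $p\to\infty$ shows that the upper bound fails. \qed

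\end{document}
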